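\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Obs}[The]{Observation}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Unobstructedness for\\[1ex] Calabi-Yau $\partial\bar\partial$-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a short proof that a compact complex $\partial\db$-manifold with trivial canonical bundle has an unobstructed Kuranishi family. We keep Kuranishi's almost complex structures as they are, for an arbitrary Hermitian metric, and only rescale a form of top holomorphic degree. The first Taylor term of its differential shows that the first term of the Nijenhuis tensor is $\db$-exact. That term is also $\db^{\star}$-closed, so it vanishes. Apart from Kuranishi's existence theorem, the proof needs only the Leibniz rule and the definition of the $\partial\db$-property. The same argument gives the Local Torelli Theorem.}

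\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$. We use the terminology of Popovici [Pop19].

\begin{Def}
We call $X$ a {\bf $\partial\db$-manifold} if a $d$-closed form of pure type that lies in the image of one of the operators $d$, $\partial$, $\db$, $\partial\db$ always lies in the images of all four. A {\bf Calabi-Yau $\partial\db$-manifold} is a $\partial\db$-manifold carrying a nowhere vanishing holomorphic $n$-form.
\end{Def}

Our subject is Theorem 1.2 of [Pop19], on which the deformation theory in that paper rests. Its K\"ahler case is the theorem of Bogomolov, Tian and Todorov ([Bog78], [Tia87], [Tod89]).

\begin{The}\label{The:main}
Every Calabi-Yau $\partial\db$-manifold $X$ has an unobstructed Kuranishi family: the base of this family is, as a complex space, a neighbourhood of $0$ in $H^{0,1}(X,T^{1,0}X)$.
\end{The}

The earlier proofs fall into three groups.

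\vspace{1ex}

$(i)$ The proof in [Pop19] follows Tian and Todorov. It builds a special power series solution of the integrability equation, whose coefficients become $\partial$-closed after contraction with the holomorphic $n$-form. At each order, the Jacobi identity shows that the obstruction is $\db$-closed, and the Tian-Todorov lemma shows that its contraction is $\partial$-exact. One then takes minimal solutions of $\partial\db$-equations, and the resulting series must be shown to converge.

\vspace{1ex}

$(ii)$ The algebraic proofs deduce the result from general theorems. Ran [Ran92] and Kawamata [Kaw92] combine the $T^1$-lifting criterion with Deligne's theorem [Del68] on Hodge cohomology over Artin rings. The proofs in [GM90], [KKP08] and [IM10] use the homotopy theory of differential graded Lie algebras. See [ACRT18, Theorem 3.3] for the non-K\"ahler statement obtained from [KKP08].

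\vspace{1ex}

$(iii)$ The proofs closest to ours recognise the contracted obstruction as part of an exact form. We take this idea from Goto [Got04], Clemens [Cle05] and Wan-Xia [WX25]. Goto constructs a series of endomorphisms of the tangent bundle and proves its convergence. Clemens works with the Gauss-Manin connection. Wan and Xia, whose work is the closest of all, first prove by induction an extension theorem for $(p,q)$-forms along a deformation of finite order. They then use it to compute the next obstruction class. Both steps rely on an operator identity of Liu-Rao-Yang [LRY15, Theorem 3.4]. All three papers treat more general problems than ours.

\vspace{1ex}

The contribution of this note is to reduce that idea to a single short induction. The Nijenhuis tensor $R(t)$ of Kuranishi's almost complex structure $J_t$ satisfies $\db^{\star}R(t)=0$ by construction, whether or not $J_t$ is integrable. Because of this, the statement
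$$\mbox{\it the holomorphic $n$-form extends to a $J_t$-$(n,0)$-form $\Omega$ with $d\Omega=O(t^m)$}$$
implies both $R=O(t^{m+1})$ and the same statement for $m+1$. Only the scalar factor of $\Omega$ changes in the process.

Since $J_t$ is never modified, there is no convergence to prove and no new family to compare with Kuranishi's. We form no obstruction classes, so the Jacobi identity is not needed, and there is no separate extension theorem. A direct application of the Leibniz rule takes the place of the Tian-Todorov lemma and of the operator identities. The one external input is Kuranishi's construction, which is valid on every compact complex manifold and defines the family in the statement.

We recall that construction in section \ref{section:prelim} and prove Theorem \ref{The:main} in section \ref{section:proof}. The proof also works under the weaker hypotheses of [Pop19, Observation 3.5] and [WX25, Theorem 1.5]. Section \ref{section:period} is not needed for the main theorem. It derives the Local Torelli Theorem and the Weil-Petersson formulae of [Pop19].

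\section{Preliminaries}\label{section:prelim}

\subsection{Notation}

The component of type $(p,q)$ of a form $\alpha$ is written $\alpha^{p,q}$, and $p$ is its {\it holomorphic degree}. For $\theta\in C^\infty_{0,q}(X,T^{1,0}X)$, given in local holomorphic coordinates by $\theta=\sum_j\theta^j\otimes\partial/\partial z_j$, we put
$$\theta\ctr\alpha=\sum_j\theta^j\wedge\Big(\frac{\partial}{\partial z_j}\ctr\alpha\Big).$$
Let $u$ be a nowhere vanishing holomorphic $n$-form. The forms $(\partial/\partial z_j)\ctr u$ are a holomorphic frame for the $(n-1,0)$-forms. Hence $\theta\mapsto\theta\ctr u$ is a bijection onto the $(n-1,q)$-forms and commutes with $\db$. In particular,
\begin{equation}\label{eqn:contraction}
\theta\ctr u\in\mbox{Im}\,\db\quad\Longleftrightarrow\quad\theta\in\mbox{Im}\,\db.
\end{equation}

For a formal power series $\alpha$ in $t=(t_1,\dots,t_N)$ with smooth forms as coefficients, $\alpha_m$ is its homogeneous part of degree $m$. We write $\alpha=O(t^m)$ if $\alpha_l=0$ for all $l<m$. Operators on $X$ act coefficientwise, and type and exactness are also understood coefficientwise.

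\subsection{The Kuranishi family}

Fix any Hermitian metric on $X$. Let $H$ and $G$ be the harmonic projection and the Green operator of the $\db$-Laplacian, on scalar or $T^{1,0}X$-valued forms. Adjointness and the identity $\mbox{Id}=H+\db\db^{\star}G+\db^{\star}\db G$ give
\begin{equation}\label{eqn:hodge}
\mbox{Im}\,\db\cap\ker\db^{\star}=0\qquad\mbox{and}\qquad\db^{\star}(\mbox{Id}-\db\db^{\star}G)=0.
\end{equation}

A small $\varphi\in C^\infty_{0,1}(X,T^{1,0}X)$ defines the almost complex structure whose $(1,0)$-forms are locally spanned by the $dz_j+\varphi^j$. Its integrability equation is $R=0$, where the Nijenhuis tensor $R$ is given by
\begin{equation}\label{eqn:R}
R=\db\varphi-\frac12[\varphi,\varphi],\qquad\mbox{i.e.}\qquad
R^j=\db\varphi^j-\sum_k\varphi^k\wedge\frac{\partial\varphi^j}{\partial z_k}.
\end{equation}

\begin{The}\label{The:Kur}{\rm (Kuranishi [Kur65]; see also [MK71, Chapter 4])}
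Let $X$ be any compact Hermitian manifold and let $\eta_1,\dots,\eta_N$ be a basis of the harmonic $T^{1,0}X$-valued $(0,1)$-forms. The power series without constant term determined by
\begin{equation}\label{eqn:Kur}
\varphi(t)=\sum_it_i\eta_i+\frac12\,\db^{\star}G[\varphi(t),\varphi(t)]
\end{equation}
converges in a H\"older norm $C^{k,a}$ ($k\geq2$, $0<a<1$) to a smooth family of forms on a small ball $\Delta\subset\C^N\simeq H^{0,1}(X,T^{1,0}X)$. Over the complex subspace of $\Delta$ defined by $H[\varphi(t),\varphi(t)]=0$, the associated structures $J_t$ are integrable and form a complete family of deformations of $X$, its Kuranishi family.
\end{The}

For this series, (\ref{eqn:Kur}) gives $R=-\frac12(\mbox{Id}-\db\db^{\star}G)[\varphi,\varphi]$. Therefore, by (\ref{eqn:hodge}),
\begin{equation}\label{eqn:coclosed}
\db^{\star}R=0.
\end{equation}
Moreover $H[\varphi,\varphi]=-2HR$. So to prove Theorem \ref{The:main}, it suffices to show that the power series $R$ is zero.

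\section{Unobstructedness for Calabi-Yau $\partial\db$-manifolds}\label{section:proof}

We begin with two elementary lemmas. The first is a standard consequence of the $\partial\db$-property, and it is the only one we shall use.

\begin{Lem}\label{Lem:ddbar}
On a $\partial\db$-manifold, let $\beta$ be a $d$-exact $(p+q)$-form with no component of holomorphic degree less than $p$. Then $\beta^{p,q}$ is $\db$-exact.
\end{Lem}

\begin{pf}
Write $\beta=d\Psi$. Applying $\partial$ to $0=\beta^{p-1,q+1}=\db\Psi^{p-1,q}+\partial\Psi^{p-2,q+1}$ gives $\partial\db\Psi^{p-1,q}=0$. Thus the pure-type form $\partial\Psi^{p-1,q}$ is $d$-closed and $\partial$-exact, hence $\db$-exact. So is $\beta^{p,q}=\partial\Psi^{p-1,q}+\db\Psi^{p,q-1}$.
\end{pf}

Given $\varphi$, let $E=E_\varphi$ be the automorphism of the exterior algebra of forms that fixes functions and $(0,1)$-forms and sends each $(1,0)$-form $\alpha$ to $\alpha+\varphi\ctr\alpha$. Its inverse is $E_{-\varphi}$. Locally,
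$$E(f\,dz_1\wedge\dots\wedge dz_n)=f\,(dz_1+\varphi^1)\wedge\dots\wedge(dz_n+\varphi^n).$$
The second lemma is the classical fact that the Nijenhuis tensor is the part of $d$ of bidegree $(-1,2)$. It is also a small part of [LRY15, Theorem 3.4]. The statement and its proof apply equally to forms and to formal power series of forms.

\begin{Lem}\label{Lem:Leibniz}
For every $(n,0)$-form $\sigma$, we have $E^{-1}dE\sigma=b+R\ctr\sigma$ with $b$ of type $(n,1)$.
\end{Lem}

\begin{pf}
The operator $D=E^{-1}dE$ satisfies the Leibniz rule. By (\ref{eqn:R}),
$$D(dz_j)=E^{-1}d\varphi^j=\db\varphi^j+\sum_k(dz_k-\varphi^k)\wedge\frac{\partial\varphi^j}{\partial z_k}=\partial\varphi^j+R^j.$$
Hence, for $\sigma=f\,dz_1\wedge\dots\wedge dz_n$,
$$D\sigma=Df\wedge dz_1\wedge\dots\wedge dz_n+\sum_j\partial\varphi^j\wedge\Big(\frac{\partial}{\partial z_j}\ctr\sigma\Big)+R\ctr\sigma.$$
The first two terms are of type $(n,1)$.
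\end{pf}

From now on, $X$ is a Calabi-Yau $\partial\db$-manifold, $u$ is a nowhere vanishing holomorphic $n$-form and $\varphi$ is the series (\ref{eqn:Kur}). Since $\varphi(0)=0$, we have $E^{\pm1}=\mbox{Id}+O(t)$.

\begin{Lem}\label{Lem:step}
Let $\sigma=u+O(t)$ be a formal power series of $(n,0)$-forms and put $\Omega=E\sigma$. Suppose that $d\Omega=O(t^m)$. Then $R=O(t^{m+1})$, and $d\Omega_m=\db\tau$ for some $\tau$ of type $(n,0)$ that is homogeneous of degree $m$ in $t$.
\end{Lem}

\begin{pf}
By Lemma \ref{Lem:Leibniz},
$$b+R\ctr\sigma=E^{-1}d\Omega=d\Omega_m+O(t^{m+1}).$$
The terms on the left have the distinct types $(n,1)$ and $(n-1,2)$, so each is $O(t^m)$. As $\sigma=u+O(t)$ and contraction with $u$ is injective, we get $R=O(t^m)$ and
$$d\Omega_m=b_m+R_m\ctr u.$$
By Lemma \ref{Lem:ddbar} with $p=n-1$, the form $R_m\ctr u$ is $\db$-exact. Hence $R_m$ is $\db$-exact by (\ref{eqn:contraction}). It is also $\db^{\star}$-closed by (\ref{eqn:coclosed}), so $R_m=0$. Now $d\Omega_m=b_m$ is of type $(n,1)$, and Lemma \ref{Lem:ddbar} with $p=n$ shows that it is $\db$-exact.
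\end{pf}

\begin{pf}[Proof of Theorem \ref{The:main}]
Since $du=0$, the hypothesis of Lemma \ref{Lem:step} holds for $m=1$ with $\sigma=u$. Suppose it holds for some $m\geq1$ and some $\sigma$. The form $\tau$ given by the lemma is of type $(n,0)$, so $d\tau=\db\tau=d\Omega_m$. Therefore
$$dE(\sigma-\tau)=d\Omega_m-d\tau+O(t^{m+1})=O(t^{m+1}),$$
and the hypothesis holds for $m+1$ with $\sigma-\tau$. By induction, $R=O(t^{m+1})$ for every $m$. Thus $R=0$, and the equations $H[\varphi(t),\varphi(t)]=0$ of the Kuranishi base hold identically on $\Delta$.
\end{pf}

Lemma \ref{Lem:ddbar} was used in two bidegrees only, so we have proved slightly more.

\begin{Obs}\label{Obs:weak}
Suppose that $K_X$ is trivial and that the assertion of Lemma \ref{Lem:ddbar} holds on $X$ for $(p,q)=(n-1,2)$ and $(p,q)=(n,1)$. Then $X$ has unobstructed deformations.
\end{Obs}

This hypothesis says that all the Fr\"olicher differentials $d_r$, $r\geq1$, arriving in these two bidegrees vanish. It is the criterion of [WX25, Theorem 1.5]. As Wan and Xia note, it follows from the two conditions of [Pop19, Observation 3.5]:

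\vspace{1ex}

$(A_1)$ $\partial\alpha$ is $\partial\db$-exact for every $(n-1,1)$-form $\alpha$ with $\db\alpha=0$;

$(A_2)$ $\partial v$ is $\partial\db$-exact for every $(n-2,2)$-form $v$ with $\partial\db v=0$.

\vspace{1ex}

\noindent Indeed, let $\beta=d\Psi$ have components of types $(n,1)$ and $(n-1,2)$ only. As in Lemma \ref{Lem:ddbar}, $\partial\db\Psi^{n-2,2}=0$, so $(A_2)$ gives $\partial\Psi^{n-2,2}=\db\partial\psi$ for some $\psi$. Then $\beta^{n-1,2}=\db\alpha$ with $\alpha=\Psi^{n-1,1}+\partial\psi$. If this component is zero, then $\beta=\partial\alpha+\db\Psi^{n,0}$ is $\db$-exact by $(A_1)$.

\section{The period map and the Weil-Petersson formulae}\label{section:period}

We keep the notation of section \ref{section:proof}, write $X_t=(X,J_t)$ and shrink $\Delta$ when necessary. De Rham classes are written in braces.

\subsection{The Local Torelli Theorem}

The corrections of $\sigma$ can be made all at once by a geometric series. The formula is the one Liu and Zhu [LZ18] use for integrable $\varphi$ on K\"ahler manifolds. Lemma \ref{Lem:step} shows that it works here for any Hermitian metric. This gives [Pop19, Theorem 5.4] without appealing to the constancy of Hodge numbers or to the openness of the $\partial\db$-property.

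\begin{The}\label{The:Torelli}
For small $t$, the canonical bundle of $X_t$ is trivial. The period map ${\cal P}:\Delta\to\Proj H^n(X,\C)$, $t\mapsto H^{n,0}(X_t,\C)$, is a holomorphic immersion near $0$.
\end{The}

\begin{pf}
Put $S_t\alpha=-\db^{\star}G\partial(\varphi(t)\ctr\alpha)$ for $(n,0)$-forms $\alpha$. By the Schauder estimates, $\db^{\star}G\partial$ is bounded on $C^{k,a}$. So $S_t$ is a holomorphic family of bounded operators with $S_0=0$, and
$$\sigma=\sum_{l\geq0}S_t^{\,l}u$$
converges in $C^{k,a}$ for small $t$. It is holomorphic in $t$, has smooth Taylor coefficients and satisfies $\sigma=u+S_t\sigma$. For $\Omega=E\sigma$, (\ref{eqn:hodge}) gives
$$(d\Omega)^{n,1}=\db\sigma+\partial(\varphi\ctr\sigma)=(\mbox{Id}-\db\db^{\star}G)\,\partial(\varphi\ctr\sigma)\in\ker\db^{\star}.$$
By Lemma \ref{Lem:step}, a first nonzero Taylor term of $d\Omega$ would be $\db$-exact of type $(n,1)$. This contradicts (\ref{eqn:hodge}), so $d\Omega=0$.

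For small $t$, the form $\Omega(t)$ is thus closed, nowhere zero and of type $(n,0)$ on $X_t$. It therefore trivialises $K_{X_t}$ and spans $H^{n,0}(X_t,\C)$. Its class is nonzero because $\int_X\Omega(t)\wedge\overline{\Omega(t)}\neq0$. Hence ${\cal P}(t)=\C\{\Omega(t)\}$ is well defined and holomorphic.

Let $v\in\C^N$ and $\eta=\sum_iv_i\eta_i$. The derivative of $\Omega$ at $0$ along $v$ is
\begin{equation}\label{eqn:derivative}
\Omega_1(v)=\sigma_1(v)+\eta\ctr u.
\end{equation}
If $d{\cal P}_0(v)=0$, then $\Omega_1(v)-cu$ is $d$-exact for some $c\in\C$. By Lemma \ref{Lem:ddbar} and (\ref{eqn:contraction}), the harmonic form $\eta$ is $\db$-exact. Hence $v=0$.
\end{pf}

\subsection{Comparison with the Weil-Petersson metric}

For completeness, we deduce the formulae of [Pop19, Theorem 5.10 and Corollary 5.11]. The calculation is that of [Tia87] and [Pop19]. Put $h(\alpha,\beta)=i^{n^2}\int_X\alpha\wedge\bar\beta$ for $n$-forms $\alpha,\beta$. The period map induces on $\Delta$ the Hermitian form $\gamma$ with potential $-\log h(\Omega(t),\Omega(t))$. We neither use nor assert its positivity.

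\begin{Cor}
Let $\omega$ be any Hermitian metric on $X$. With $v$ and $\eta$ as above, let $w$ be a $d$-closed form in the Dolbeault class of $\eta\ctr u$. Write $w=w'+\omega\wedge\zeta$ with $w'$ primitive and $\zeta$ of type $(n-2,0)$. Then, for the $L^2$ norms of $\omega$,
$$\frac{\|w\|^2}{h(u,u)}=\frac{\|w'\|^2+2\|\zeta\|^2}{h(u,u)}\qquad\mbox{and}\qquad
\gamma_0(v,v)=\frac{\|w'\|^2-2\|\zeta\|^2}{h(u,u)}.$$
\end{Cor}

\begin{pf}
The Lefschetz decomposition is orthogonal and $\Lambda_\omega(\omega\wedge\zeta)=2\zeta$. This gives the first formula.

Write $\eta\ctr u=w+\db\xi$. By (\ref{eqn:derivative}), $\Omega_1(v)-w-d\xi$ is a closed $(n,0)$-form, so $\{\Omega_1(v)\}=\{w\}+c\{u\}$ for some $c\in\C$. Since $h(w,u)=0$ for type reasons,
$$\gamma_0(v,v)=-\frac{h(w+cu,w+cu)}{h(u,u)}+\frac{|h(w+cu,u)|^2}{h(u,u)^2}=-\frac{h(w,w)}{h(u,u)}.$$
Weil's formula [Huy05, Proposition 1.2.31] states that a primitive $(p,q)$-form $\alpha$ of degree $l$ satisfies
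$$\star(\omega^r\wedge\alpha)=(-1)^{l(l+1)/2}\,i^{p-q}\,\frac{r!}{(n-l-r)!}\,\omega^{n-l-r}\wedge\alpha.$$
Applied to $w'$ with $r=0$ and to $\zeta$ with $r=1$, it gives $i^{n^2}\bar w=\star\,\overline{(\omega\wedge\zeta-w')}$. Hence $h(w,w)=2\|\zeta\|^2-\|w'\|^2$.
\end{pf}

The Weil-Petersson metric $G^{(2)}_{WP}(v,v)$ of [Pop19] is by definition $\|w\|^2/h(u,u)$, for a balanced $\omega$, a co-polarised direction $v$ and a particular choice of $w$. Thus
$$(G^{(2)}_{WP}-\gamma)_0(v,v)=\frac{4\|\zeta\|^2}{h(u,u)}\geq0.$$
Small deformations of a $\partial\db$-manifold are $\partial\db$-manifolds [Wu06], and near any $t$ our family is induced from the Kuranishi family of $X_t$. The formulae at $t$ therefore follow by taking $X_t$ as the central fibre.

\vspace{3ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[ACRT18] B. Anthes, A. Cattaneo, S. Rollenske, A. Tomassini --- {\it $\partial\db$-Complex Symplectic and Calabi-Yau Manifolds: Albanese Map, Deformations and Period Maps} --- Ann. Global Anal. Geom. {\bf 54} (2018); arXiv:1711.05107.

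[Bog78] F. A. Bogomolov --- {\it Hamiltonian K\"ahler Manifolds} --- Dokl. Akad. Nauk SSSR {\bf 243} (1978), 1101--1104.

[Cle05] H. Clemens --- {\it Geometry of Formal Kuranishi Theory} --- Adv. Math. {\bf 198} (2005), 311--365; arXiv:math/9901084.

[Del68] P. Deligne --- {\it Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales} --- Publ. Math. IH\'ES {\bf 35} (1968), 107--126.

[GM90] W. M. Goldman, J. J. Millson --- {\it The Homotopy Invariance of the Kuranishi Space} --- Illinois J. Math. {\bf 34} (1990), 337--367.

[Got04] R. Goto --- {\it Moduli Spaces of Topological Calibrations, Calabi-Yau, HyperK\"ahler, $G_2$ and Spin$(7)$ Structures} --- Internat. J. Math. {\bf 15} (2004), 211--257; arXiv:math/0112197.

[Huy05] D. Huybrechts --- {\it Complex Geometry. An Introduction} --- Springer, 2005.

[IM10] D. Iacono, M. Manetti --- {\it An Algebraic Proof of Bogomolov-Tian-Todorov Theorem} --- Deformation Spaces, Aspects Math. E40, Vieweg+Teubner (2010), 113--133.

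[Kaw92] Y. Kawamata --- {\it Unobstructed Deformations. A Remark on a Paper of Z. Ran} --- J. Algebraic Geom. {\bf 1} (1992), 183--190; erratum, {\bf 6} (1997), 803--804.

[KKP08] L. Katzarkov, M. Kontsevich, T. Pantev --- {\it Hodge Theoretic Aspects of Mirror Symmetry} --- Proc. Sympos. Pure Math. {\bf 78} (2008), 87--174.

[Kur65] M. Kuranishi --- {\it New Proof for the Existence of Locally Complete Families of Complex Structures} --- Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer (1965), 142--154.

[LRY15] K. Liu, S. Rao, X. Yang --- {\it Quasi-isometry and Deformations of Calabi-Yau Manifolds} --- Invent. Math. {\bf 199} (2015), 423--453.

[LZ18] K. Liu, S. Zhu --- {\it Solving Equations with Hodge Theory} --- arXiv:1803.01272.

[MK71] J. Morrow, K. Kodaira --- {\it Complex Manifolds} --- Holt, Rinehart and Winston, 1971.

[Pop19] D. Popovici --- {\it Holomorphic Deformations of Balanced Calabi-Yau $\partial\db$-Manifolds} --- Ann. Inst. Fourier {\bf 69} (2019), 673--728; arXiv:1304.0331.

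[Ran92] Z. Ran --- {\it Deformations of Manifolds with Torsion or Negative Canonical Bundle} --- J. Algebraic Geom. {\bf 1} (1992), 279--291.

[Tia87] G. Tian --- {\it Smoothness of the Universal Deformation Space of Compact Calabi-Yau Manifolds and Its Petersson-Weil Metric} --- Mathematical Aspects of String Theory, World Scientific (1987), 629--646.

[Tod89] A. N. Todorov --- {\it The Weil-Petersson Geometry of the Moduli Space of $SU(n\geq3)$ (Calabi-Yau) Manifolds I} --- Comm. Math. Phys. {\bf 126} (1989), 325--346.

[Wu06] C.-C. Wu --- {\it On the Geometry of Superstrings with Torsion} --- thesis, Harvard University, 2006.

[WX25] X. Wan, W. Xia --- {\it Obstructions of Deforming Complex Structures and Cohomology Contractions} --- arXiv:2512.02446.

}

\end{document}
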